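\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{examples}[theorem]{Examples}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Pm}[1]{P_{\mathbf{m}}^{(#1)}}
\newcommand{\Zd}{(\mathbb{Z}^{d})^{\vee}}

\begin{document}

\title[The Equations of Toric L.C.I.-Singularities]{A Short Proof of the Dais--Henk Theorem on the Equations of Toric L.C.I.-Singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We derive the binomial equations of Dais and Henk \cite{DH} for toric locally complete intersection (``l.c.i.'') singularities from one elementary lemma, a normal form for integral linear forms on a Nakajima polytope.
\end{abstract}

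\maketitle

\section{Introduction}

\noindent A normal affine toric variety without torus factors is an l.c.i.\ exactly when its cone is spanned by a lattice polytope which arises from a point by repeatedly erecting truncated prisms. This is Nakajima's theorem \cite{Nakajima}. The heights of the prisms form a triangular integer matrix $\mathbf{m}$, and this description has been used to show that such a variety, of dimension $d$,\smallskip

\noindent (i) has a projective crepant resolution (see \cite{DHaZ}),\smallskip

\noindent (ii) has irreducible jet schemes (see \cite{Mustata}), and\smallskip

\noindent (iii) is cut out of $\mathbb{C}^{2d-1}$ by $d-1$ binomials whose exponents are computed from $\mathbf{m}$ by an explicit recursion (Dais and Henk \cite[Thm.~3.1]{DH}; for $d\leq3$, Ishida \cite[\S 8]{Ishida}).\smallskip

The purpose of this paper is a short proof of (iii), which is stated below as Thm.~\ref{MAIN}. The only earlier proof in all dimensions known to us is that of \cite{DH}. It has three parts. Generators of the semigroup are obtained from Nakajima's description of the dual cone and a subdivision of this cone into $2^{d-1}$ basic cones. The exponents are shown to be non-negative by expanding two recursions into sums over chains of indices and comparing the results. Finally, a basis of the lattice of relations is transformed into a dominating matrix, so that a criterion of Fischer and Shapiro \cite{FS} applies.

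Our starting point is that the recursion makes sense for \textit{every} integral linear form $u$, and not just for the rows of $\mathbf{m}$. It computes a unique normal form of $u$, whose constant term is the minimum of $u$ on the polytope (Lemma~\ref{NF}). This fact replaces all three parts, and the resulting proof quotes no other theorem.

The ingredients have antecedents. The generators go back to \cite{Nakajima}. The normal form is the arithmetic counterpart of the subdivision in \cite[Lemma~4.2]{DH} (cf.\ also \cite{Mustata}), and the point at which we evaluate it belongs to the list of possible vertices in \cite[\S 2]{DH}. The binomials correspond to primitive relations in the sense of Batyrev \cite{Batyrev}; for Bott towers these are computed by a similar recursion in \cite[\S 4]{Chary}. Reduction to standard monomials is the usual way of verifying a presentation (see \cite{Sturmfels} for toric ideals, and \cite{AZ} for equations of the form $uv=f$). What is new here is the way in which these ideas are combined.

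We need only the following notation \textsf{(a)}--\textsf{(c)}.\medskip

\noindent\textsf{(a)} Fix $d\geq2$. Let $e_{1},\ldots,e_{d}$ be the standard basis of $\mathbb{Z}^{d}$, and $e_{1}^{\vee},\ldots,e_{d}^{\vee}$ the dual basis of $\Zd$. A $(d-1)$-dimensional lattice polytope $P$ in the hyperplane $\mathbf{H}:=\{\mathbf{x}\in\mathbb{R}^{d}\mid x_{1}=1\}$ spans a cone $\tau_{P}$, whose toric variety is $U_{\tau_{P}}:=\operatorname{Spec}(\mathbb{C}[S_{P}])$, where
\[
S_{P}:=\tau_{P}^{\vee}\cap\Zd=\{u\in\Zd\mid\langle u,\mathbf{x}\rangle\geq0\text{ for all }\mathbf{x}\in P\}.
\]
The algebra $\mathbb{C}[S_{P}]$ has the basis $\{\mathbf{e}(u)\mid u\in S_{P}\}$, with $\mathbf{e}(u)\,\mathbf{e}(u')=\mathbf{e}(u+u')$.\medskip

\noindent\textsf{(b)} Two such polytopes are \textit{lattice equivalent}, $P\sim Q$, if a map $(1,\mathbf{y})\mapsto(1,A\mathbf{y}+b)$ with $A\in\mathrm{GL}(d-1,\mathbb{Z})$ and $b\in\mathbb{Z}^{d-1}$ carries $P$ onto $Q$. This map extends to the automorphism $(t,\mathbf{y})\mapsto(t,A\mathbf{y}+tb)$ of $\mathbb{Z}^{d}$, whose transpose identifies $S_{Q}$ with $S_{P}$. Hence $U_{\tau_{P}}\cong U_{\tau_{Q}}$.\medskip

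\noindent\textsf{(c)} The \textit{Hilbert basis} $\mathbf{Hilb}(S_{P})$ consists of the non-zero elements of $S_{P}$ which are not sums of two non-zero elements. It indexes a basis of $\mathfrak{n}/\mathfrak{n}^{2}$, where $\mathfrak{n}=(\mathbf{e}(u)\mid u\neq0)$. Its cardinality is therefore the embedding dimension of $U_{\tau_{P}}$ at the torus-fixed point.

\section{Nakajima's Polytopes}

\begin{definition}[Nakajima polytopes]
Let $\mathbf{m}=(m_{1},\ldots,m_{d-1})$ be a sequence of non-zero vectors $m_{i}=(m_{i,1},\ldots,m_{i,i},0,\ldots,0)\in\Zd$. Put $\Pm{1}:=\{e_{1}\}$ and, for $1\leq i\leq d-1$,
\begin{equation}
\Pm{i+1}:=\operatorname{conv}\bigl(\Pm{i}\cup\{\mathbf{x}+\langle m_{i},\mathbf{x}\rangle\,e_{i+1}\mid\mathbf{x}\in\Pm{i}\}\bigr).\label{CONV}
\end{equation}
The sequence $\mathbf{m}$ is \textit{admissible} if each $m_{i}$ is non-negative on $\Pm{i}$. In this case the polytopes $P\sim\Pm{d}$ are called \textit{Nakajima polytopes}.
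\end{definition}

\noindent Since $m_{i}\neq0$, each step raises the dimension by one. For admissible $\mathbf{m}$, the set
\[
\{\mathbf{x}+t\,e_{i+1}\mid\mathbf{x}\in\Pm{i},\ 0\leq t\leq\langle m_{i},\mathbf{x}\rangle\}
\]
is convex, contains the two sets on the right of (\ref{CONV}), and is a union of segments joining them. So it equals $\Pm{i+1}$, and we get the familiar description (cf.\ \cite{DHaZ})
\begin{equation}
\Pm{d}=\{\mathbf{x}\in\mathbf{H}\mid0\leq x_{i+1}\leq\langle m_{i},\mathbf{x}\rangle\ \text{ for }1\leq i\leq d-1\}.\label{INEQ}
\end{equation}

We recall \cite[Thm.~1.5]{Nakajima} in the polytopal formulation of \cite{DHaZ}, \cite{DH}. As in \cite{DH}, it shows that the hypothesis of Thm.~\ref{MAIN} covers all toric l.c.i.-singularities. It is not used in our proof.

\begin{theorem}[Nakajima's Classification]
Let $N$ be a lattice of rank $r$, and $\sigma\subset N_{\mathbb{R}}$ a rational strongly convex polyhedral cone of dimension $d\geq2$. The toric variety $U_{\sigma}$ is an l.c.i.\ if and only if some isomorphism $N\cap\operatorname{lin}(\sigma)\cong\mathbb{Z}^{d}$ takes $\sigma$ to $\tau_{P}$ for a Nakajima polytope $P$. In this case $U_{\sigma}\cong U_{\tau_{P}}\times(\mathbb{C}^{\ast})^{r-d}$.
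\end{theorem}

\section{The Equations of Dais and Henk}

\noindent Let $\mathbf{m}$ be admissible. For each $j\in\{1,\ldots,d-1\}$ define, in the order $i=j-1,\ldots,1$,
\begin{equation}
\begin{aligned}
\lambda_{i,j}&:=\min\Bigl\{0,\ m_{j,i+1}+\sum_{k=i+1}^{j-1}m_{k,i+1}\,\lambda_{k,j}\Bigr\},\\
\mu_{i,j}&:=\max\Bigl\{0,\ m_{j,i+1}+\sum_{k=i+1}^{j-1}m_{k,i+1}\,\lambda_{k,j}\Bigr\}
\end{aligned}\label{REC}
\end{equation}
(empty sums being $0$), and then
\begin{equation}
\lambda_{0,j}:=0,\qquad\mu_{0,j}:=m_{j,1}+\sum_{k=1}^{j-1}m_{k,1}\,\lambda_{k,j}.\label{REC0}
\end{equation}

\begin{theorem}[Main Theorem; Dais--Henk]\label{MAIN}
All $\lambda_{i,j}$ are non-positive and all $\mu_{i,j}$ are non-negative. If $P\sim\Pm{d}$, then
\[
U_{\tau_{P}}\cong U_{\tau_{\Pm{d}}}\cong\operatorname{Spec}\left(\mathbb{C}[z_{1},\ldots,z_{2d-1}]\,/\,\mathcal{I}\right),
\]
where
\[
\boxed{\ \mathcal{I}=\bigl(F_{j}-z_{j+1}z_{d+j}\ \big|\ 1\leq j\leq d-1\bigr),\qquad F_{j}:=\prod_{i=1}^{j}z_{i}^{\mu_{i-1,j}}\,z_{d+i-1}^{-\lambda_{i-1,j}}.\ }
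\]
\end{theorem}

\begin{remark}
(i) Of the sign assertions, only $\mu_{0,j}\geq0$ needs a proof. We shall see that $\mu_{0,j}$ is the minimum of $m_{j}$ on $\Pm{d}$.\smallskip

\noindent(ii) In \cite{DH} it is assumed that $d\geq3$ and that no affine space splits off as a factor. Neither assumption is needed below.
\end{remark}

\noindent To the variables $z_{1},\ldots,z_{2d-1}$ we attach, in this order, the \textit{weights}
\[
e_{1}^{\vee},\ \ldots,\ e_{d}^{\vee},\quad m_{1}-e_{2}^{\vee},\ \ldots,\ m_{d-1}-e_{d}^{\vee}.
\]
Let $\mathcal{L}$ be the set of these weights, and put $S:=S_{\Pm{d}}$. Our argument also yields the minimal embedding found in \cite[Cor.~3.3]{DH}.

\begin{corollary}\label{MINEMB}
We have $\mathbf{Hilb}(S)=\mathcal{L}\smallsetminus\{m_{1},\ldots,m_{d-1}\}$. For each variable whose weight equals some $m_{j}$, choose one such $j$ and substitute $z_{j+1}z_{d+j}$ for that variable. The remaining variables give a minimal embedding $U_{\tau_{P}}\hookrightarrow\mathbb{C}^{\#\mathbf{Hilb}(S)}$, whose ideal is generated by the remaining $\#\mathbf{Hilb}(S)-d$ binomials.
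\end{corollary}

\begin{examples}
(i) Let $d=4$, $m_{1}=(2,0,0,0)$, $m_{2}=(1,1,0,0)$ and $m_{3}=(5,1,-2,0)$. The recursion gives $\lambda_{2,3}=-2$, $\lambda_{1,3}=-1$ and $\mu_{0,3}=1$. These numbers record the identity
\[
m_{3}=e_{1}^{\vee}+(m_{1}-e_{2}^{\vee})+2\,(m_{2}-e_{3}^{\vee}).
\]
Both brackets are non-negative on $\Pm{4}$ and vanish at its vertex $(1,2,3,0)^{\intercal}$, so the minimum of $m_{3}$ is indeed $1$. The ideal is
\[
\mathcal{I}=(z_{1}^{2}-z_{2}z_{5},\ z_{1}z_{2}-z_{3}z_{6},\ z_{1}z_{5}z_{6}^{2}-z_{4}z_{7}).
\]
(ii) For the triangle of \cite[Ex.~3.4(ii)]{DH}, with $m_{1}=(k,0,0)$, $m_{2}=(k,-1,0)$ and $k\geq2$, we have $m_{2}=m_{1}-e_{2}^{\vee}$. Hence $\mathcal{I}=(z_{1}^{k}-z_{2}z_{4},\ z_{4}-z_{3}z_{5})$, and Cor.~\ref{MINEMB} leaves the single equation $z_{1}^{k}=z_{2}z_{3}z_{5}$.
\end{examples}

\section{Proof of the Main Theorem}

\noindent By (\ref{INEQ}), all the weights are non-negative on $\Pm{d}$. Thus $\mathcal{L}\subset S$, and also $m_{j}=e_{j+1}^{\vee}+(m_{j}-e_{j+1}^{\vee})\in S$ for all $j$.

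\begin{lemma}[Normal form]\label{NF}
Every $u=(u_{1},\ldots,u_{d})\in\Zd$ has exactly one expression
\begin{equation}
u=\mu_{0}\,e_{1}^{\vee}+\sum_{i=1}^{d-1}\bigl(\mu_{i}\,e_{i+1}^{\vee}-\lambda_{i}\,(m_{i}-e_{i+1}^{\vee})\bigr)\label{FORM}
\end{equation}
with integer coefficients satisfying
\begin{equation}
\mu_{i}\geq0\geq\lambda_{i}\quad\text{and}\quad\mu_{i}\lambda_{i}=0\qquad(1\leq i\leq d-1).\label{SIGNS}
\end{equation}
Moreover, $\mu_{0}$ is the minimum of $u$ on $\Pm{d}$. In particular, $u\in S$ if and only if $\mu_{0}\geq0$.
\end{lemma}

\noindent\textit{Proof}. Read coordinatewise, (\ref{FORM}) says that $\mu_{0}=s_{0}$ and $\mu_{i}+\lambda_{i}=s_{i}$ for $i\geq1$, where
\[
s_{i}:=u_{i+1}+\sum_{k=i+1}^{d-1}m_{k,i+1}\,\lambda_{k}.
\]
So (\ref{FORM}) and (\ref{SIGNS}) together are equivalent to
\begin{equation}
\lambda_{i}=\min\{0,s_{i}\},\quad\mu_{i}=\max\{0,s_{i}\}\quad(i=d-1,\ldots,1),\qquad\mu_{0}=s_{0}.\label{SOLVE}
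\end{equation}
This system has exactly one solution, because $s_{i}$ involves only the $\lambda_{k}$ with $k>i$.

Each term of the sum over $i$ in (\ref{FORM}) is non-negative on $\Pm{d}$, so $u\geq\mu_{0}$ there. Define a point $\mathbf{x}$ by $x_{1}:=1$ and, successively for $i=1,\ldots,d-1$,
\[
x_{i+1}:=\begin{cases}0,&\text{if }\lambda_{i}=0,\\ m_{i,1}x_{1}+\cdots+m_{i,i}x_{i},&\text{if }\lambda_{i}\neq0\text{ (and hence }\mu_{i}=0).\end{cases}
\]
By (\ref{CONV}), $\mathbf{x}\in\Pm{d}$. Each term of the sum vanishes at $\mathbf{x}$, so $\langle u,\mathbf{x}\rangle=\mu_{0}$.\hfill$\square$\bigskip

\noindent\textbf{Proof of Theorem \ref{MAIN}}: The first isomorphism was explained in \S1\,\textsf{(b)}. Let
\[
\theta:\mathbb{C}[z_{1},\ldots,z_{2d-1}]\longrightarrow\mathbb{C}[S]
\]
be the algebra homomorphism which sends a variable of weight $v$ to $\mathbf{e}(v)$. Call $z_{i+1},z_{d+i}$ the \textit{$i$-th pair} $(1\leq i\leq d-1)$, and call a monomial \textit{standard} if it contains at most one variable of each pair. The standard monomials are thus the products
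\[
z_{1}^{\mu_{0}}\prod_{i=1}^{d-1}z_{i+1}^{\mu_{i}}\,z_{d+i}^{-\lambda_{i}}
\]
subject to $\mu_{0}\geq0$ and (\ref{SIGNS}), and $\theta$ sends such a product to $\mathbf{e}(u)$, with $u$ given by (\ref{FORM}). By Lemma~\ref{NF},
\begin{equation}
\theta\text{ \textit{maps the standard monomials bijectively onto} }\{\mathbf{e}(u)\mid u\in S\}.\label{BIJ}
\end{equation}

For $u=m_{j}$ we have $u_{i+1}=0$ whenever $i\geq j$. So (\ref{SOLVE}) gives $\lambda_{i}=\mu_{i}=0$ for $i\geq j$, and for $i<j$ it becomes the recursion (\ref{REC}), (\ref{REC0}). Since $m_{j}\in S$, it follows that $\mu_{0,j}\geq0$, and that
\[
F_{j}=z_{1}^{\mu_{0,j}}\prod_{i=1}^{j-1}z_{i+1}^{\mu_{i,j}}\,z_{d+i}^{-\lambda_{i,j}}
\]
is the standard monomial with $\theta(F_{j})=\mathbf{e}(m_{j})=\theta(z_{j+1}z_{d+j})$. Hence $\theta(\mathcal{I})=0$.

Every monomial is congruent modulo $\mathcal{I}$ to a standard one. Indeed, for $j=d-1,\ldots,1$ in turn, replace the highest power $(z_{j+1}z_{d+j})^{n}$ dividing the current monomial by $F_{j}^{n}$. As $F_{j}$ contains no variable of the $i$-th pair for any $i\geq j$, this leaves at most one variable of the $j$-th pair and does not affect the pairs already treated.

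The standard monomials therefore span $\mathbb{C}[z_{1},\ldots,z_{2d-1}]/\mathcal{I}$. By (\ref{BIJ}), the homomorphism induced by $\theta$ takes this spanning family bijectively to a basis of $\mathbb{C}[S]$, so it is an isomorphism.\hfill$\square$\bigskip

\noindent\textbf{Proof of Corollary \ref{MINEMB}}: By (\ref{BIJ}), the $2d-1$ weights are distinct and non-zero, and they generate $S$. Since each $m_{j}$ is a sum of two weights, $\mathbf{Hilb}(S)\subseteq\mathcal{L}\smallsetminus\{m_{1},\ldots,m_{d-1}\}$.

Conversely, suppose that the weight $v$ of a variable $z$ is not in $\mathbf{Hilb}(S)$. Then $\mathbf{e}(v)=\theta(w)$ for a monomial $w$ of degree at least $2$. By (\ref{BIJ}), the replacements above turn $w$ into $z$. The last one with $n>0$ shows that some $F_{j}$ divides $z$, and $F_{j}\neq1$ because $m_{j}\neq0$. Thus $F_{j}=z$ and $v=m_{j}$.

Finally, whenever $z$ has weight $m_{j}$, (\ref{BIJ}) gives $F_{j}=z$, so the $j$-th binomial reads $z-z_{j+1}z_{d+j}$. Here $z$ is $z_{1}$ or belongs to a pair of index less than $j$. If the chosen substitutions are made in increasing order of $j$, each of them removes one variable and one binomial, and leaves the later chosen binomials unchanged. There remain $\#\mathbf{Hilb}(S)$ variables and $\#\mathbf{Hilb}(S)-d$ binomials, and the embedding is minimal by \S1\,\textsf{(c)}.\hfill$\square$\bigskip

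\noindent\textbf{Comment and open problem}. The proof of Thm.~\ref{MAIN} works verbatim over any commutative ring in place of $\mathbb{C}$. It also shows that the binomials form a Gr\"obner basis for the lexicographic order with
\[
z_{1}<z_{2}<z_{d+1}<z_{3}<z_{d+2}<\cdots<z_{d}<z_{2d-1},
\]
since their leading monomials are the products $z_{j+1}z_{d+j}$ and the standard monomials are linearly independent modulo $\mathcal{I}$.

At the end of \cite{DH}, Dais and Henk ask for a comparable recursion for a larger class of affine semigroup rings. We leave this question open. Our membership test $\mu_{0}\geq0$ uses that $S$ consists of all lattice points of a cone, so the non-normal case would need a substitute for it.

\end{document}
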